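\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Exact overcrowding and undercrowding exponents]{Exact exponents and limit shapes for zero overcrowding and undercrowding of Stationary Gaussian Processes}
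\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle at speed $T^2$ for stationary Gaussian processes whose spectral measure is regular on an interval. The rate function is a Dirichlet energy that depends only on the interval. From it we compute $\lim T^{-2}\log\P$ for having at least $\eta T$ zeros in $[0,T]$ when the spectrum is $[-A,A]$ and $\eta>\frac A\pi$, and for having at most $\eta T$ zeros when the spectrum is $\pm[B,A]$ and $0<\eta<\frac B\pi$. We also find the limit shape of the zeros under both conditionings. The overcrowding exponent is given by elliptic integrals and has a second phase transition, at $\eta\approx1.433\frac A\pi$.
\end{abstract}
\maketitle

\section{Introduction}

Consider a centered stationary Gaussian process (SGP) $F:\R\to\R$ with covariance $\mathbb E[F(0)F(x)]=\int e^{i\lambda x}d\mu(\lambda)$. We take the spectral measure $\mu$ to be a compactly supported probability measure, so that $F$ extends to an entire function. Let $N_F(T)$ count the zeros of $F$ in $[0,T]$.

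Feldheim, Feldheim and Priya \cite{FFP} discovered a sharp transition in the large deviations of $N_F(T)$. Suppose that $\mu$ has an absolutely continuous part, and let $\pm[B,A]$ be the smallest set of this form containing its support. They showed that the \emph{overcrowding} event $\{N_F(T)\ge\eta T\}$ has probability at least $e^{-O(T)}$ for $\eta<\frac A\pi$, and at most $e^{-\Omega(T^2)}$ for $\eta>\frac A\pi$. The \emph{undercrowding} event $\{N_F(T)\le \eta T\}$ switches in the opposite direction at $\frac B\pi$. By \cite{Pr,FFJNN}, the order $T^2$ is correct. These results do not say whether an exponent exists beyond the transition, how it depends on $\eta$ and $\mu$, or how the process achieves the deviation. We answer these questions when the positive frequencies form one band.

A measure with support $[\lambda_1,\lambda_2]$ is called \emph{regular} if for each $\ep>0$ there is $C_\ep$ such that
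\begin{equation}\label{eq:reg}
\max_{[\lambda_1,\lambda_2]}|P|\le C_\ep e^{\ep\deg P}\|P\|_{L^2(\mu)}\quad\text{for all polynomials }P.
\end{equation}
It suffices that the absolutely continuous part have an almost everywhere positive density, and some singular measures are regular too \cite[Ch.~3--4]{StT}. The covariances $\frac{\sin x}x$ and $J_0(x)$ (the Bessel function) are examples. We write $K,E$ for the complete elliptic integrals as functions of the modulus, and $t'=\sqrt{1-t^2}$.

\begin{Theorem}\label{thm:over}
Suppose that $\mu$ is regular on $[-A,A]$. For every $\eta>\frac A\pi$,
\[
\lim_{T\to\infty}\frac1{T^2}\log\P\big(N_F(T)\ge\eta T\big)=-\frac{A^2}4\,J_\infty\Big(\frac{\pi\eta}A\Big).
\]
The function $J_\infty$ is given parametrically. For $t\in(0,1)$, let $p\in(t,1]$ be the solution of
\begin{equation}\label{eq:p}
\Xi(p):=\frac{E(p)-p'^2K(p)}p=\min\{tK(t),1\},
\end{equation}
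where $\Xi(1)=1$. Then
\begin{equation}\label{eq:J}
\rho=\frac{E(p')-p^2K(p')+tpK(t')}{t'},\qquad J_\infty(\rho)=\frac{\rho\, p\,tK(t)}{\pi t'}-\frac{p^2}{4t'^2},
\end{equation}
and $t\mapsto\rho$ is an increasing bijection of $(0,1)$ onto $(1,\infty)$.
\end{Theorem}

\begin{Theorem}\label{thm:under}
Suppose that $\mu$ is supported on $\pm[B,A]$, where $0<B<A$, and is regular on $[B,A]$. Put $c=\frac{A+B}{A-B}$. For every $0<\eta<\frac B\pi$,
\[
\lim_{T\to\infty}\frac1{T^2}\log\P\big(N_F(T)\le\eta T\big)=-\frac{(A-B)^2}8\,J_c\Big(\frac{A+B-2\pi\eta}{A-B}\Big),
\]
where $J_c$ is the positive, convex, increasing function on $(1,c)$ given by \eqref{eq:Jc} below.
\end{Theorem}

Both exponents come from one family of \emph{profiles}. Given $c\in(1,\infty]$, $\beta\in(1,c)$ and $t\in(0,\frac1\beta]$, put
\[
\alpha=\frac{\pi\beta}{2c},\qquad b=(1-t^2\cos^2\alpha)^{-1/2},\qquad s=b\sqrt{1-t^2},\qquad a=b\sqrt{1-\beta^2t^2}.
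\]
Thus $0\le a<s\le1<b$, and $s=1$ exactly when $c=\infty$. On the upper half-plane $\U$ define, with principal branches,
\[
r_a=\sqrt{\frac{z^2-a^2}{z^2-b^2}},\quad r_s=\sqrt{\frac{z^2-s^2}{z^2-b^2}},\quad \kappa=\Theta(r_s)-\beta r_s,\quad \Theta(r)=\frac{2c}\pi\arctan\frac{\tan\alpha}r ,
\]
where $\Theta(r)=\beta/r$ if $c=\infty$. Set
\[
U(z)=\Im\int_b^zr_a,\qquad \psi(z)=-\Im\int_b^z\kappa,\qquad u_*=U-\psi,\qquad d\nu_*=\frac1\pi\Re(r_a+\kappa)(x)\,dx .
\]
The three functions extend continuously to $\C$ by reflection in $\R$. Call $(\beta,t)$ \emph{admissible} if $u_*(0)\le0$ and $a\,u_*(0)=0$. For admissible pairs let
\begin{equation}\label{eq:Jc}
\rho=\frac\pi2\nu_*([-1,1]),\qquad J_c(\rho)=\frac12\int\psi\,d\nu_*-\frac{b^2-a^2}4 .
\end{equation}
We show that each $\rho\in(1,c)$ corresponds to exactly one profile $u_*$, and that \eqref{eq:Jc} becomes \eqref{eq:J} when $c=\infty$.

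The next theorem describes the conditioned process, as asked in \cite[Problem~6]{FFP}, at the macroscopic scale and beyond the transition. We use the coordinate $z=2x/T-1$, in which $[0,T]$ becomes $[-1,1]$. Limits are in conditional probability.

\begin{Theorem}\label{thm:shape}
\leavevmode
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:over}, let $H=\frac{AT}2$, $c=\infty$, $\rho=\frac{\pi\eta}A$, and condition on overcrowding. Then $\frac1H\log|F|\to u_*$ in $L^1_{\rm loc}(\C)$. The complex zeros, each given mass $\frac1H$, converge vaguely to $\nu_*$, and the real zeros in $[-1,1]$ converge to $\nu_*|_{[-1,1]}$. Moreover,
\[
\frac1H\log\max_{[0,T]}|F|\to-\frac{(tK(t)-1)_+}{t'} .
\]
\item In the setting of Theorem~\ref{thm:under}, let $H=\frac{(A-B)T}4$, $\rho=\frac{A+B-2\pi\eta}{A-B}$, and condition on undercrowding. Then the real zeros in $[-1,1]$, each given mass $\frac1H$, converge to $(\frac c\pi dx-\nu_*)|_{[-1,1]}$.
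\end{enumerate}
\end{Theorem}

Both limits have forbidden regions, of length proportional to $T$ and containing only $o(T)$ zeros. For overcrowding they lie just outside the window, at $1<|z|<b$. For undercrowding they lie just inside it, at $s<|z|<1$.

These results rest on a large deviation principle (LDP) for the whole function. Let $Z$ be a centered SGP whose spectral measure is a regular probability measure on $[-1,1]$. It is either real, in which case we put $q=1$, or circularly symmetric complex, in which case $q=2$. Let $\cU_2$ be the space of subharmonic functions $u\not\equiv-\infty$ on $\C$, with the $L^1_{\rm loc}$ topology. Let $\cU_1$ be the subspace where $u(\bar z)=u(z)$. Write $z=x+iy$ and
\[
Z_T(z)=Z(Tz),\qquad u_T=\frac1T\log|Z_T|,\qquad u_0=|y|,\qquad \cE(v)=\frac1{4\pi}\int_\C|\nabla v|^2+\frac1\pi\int_\R v\,dx .
\]
Put $I(u)=\cE(u_0-u)$ if $u\le u_0$ and $\nabla(u_0-u)\in L^2(\C)$, and $I(u)=\infty$ otherwise.

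\begin{Theorem}\label{thm:ldp}
As $T\to\infty$, $u_T$ satisfies an LDP in $\cU_q$ with speed $T^2$ and good rate function $qI$.
\end{Theorem}

The rescaled zero measure of $Z$ is $\nu_{u_T}$, where $\nu_u=\frac1{2\pi}\Delta u$. By contraction, it satisfies an LDP as well.

After preliminaries in Section~\ref{sec:prelim}, we prove Theorem~\ref{thm:ldp} in Section~\ref{sec:ldp} and study the profiles in Section~\ref{sec:profiles}. Section~\ref{sec:lower} gives the lower bounds in Theorems~\ref{thm:over} and~\ref{thm:under}. Sections~\ref{sec:over} and~\ref{sec:under} give the upper bounds and Theorem~\ref{thm:shape}.

\subsection{Main steps of the proof: lower bound}
On a disc of radius $O(T)$, the process is determined up to an exponentially small error by $O(T)$ Taylor coefficients. Regularity lets us compare their law with that of a random trigonometric polynomial, at a cost that is negligible on the scale $e^{T^2}$. For trigonometric polynomials, the probability of a bound $|f|\le e^{Tw}$ is essentially a volume, which is computed from weighted Fekete points. Since $I$ is strictly decreasing, these probabilities determine the LDP.

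The number of \emph{real} zeros is not a continuous function of $u_T$, so it needs separate constructions. For overcrowding we prescribe alternating signs at the Fekete points. For undercrowding we place zeros of the complex envelope of $F$ just below those points.

\subsection{Main steps of the proof: upper bound}
The function $\psi$ acts as a Lagrange multiplier. We prove that every $u$ with $\int\psi\,d\nu_u\ge\int\psi\,d\nu_*$ has $I(u)\ge I(u_*)$, with equality only at $u_*$. Overcrowding implies this constraint directly. Undercrowding implies it through the winding of the complex envelope.

\subsection{Behaviour of the exponent}
Proposition~\ref{prop:elliptic} shows that as $\ep\downarrow0$ the overcrowding exponent at $\eta=\frac A\pi+\ep$ is asymptotic to
\[
\frac{\pi^2\ep^2}{8\log2-2},
\]
whatever $A$ and $\mu$ are. The bound in \cite{FFP} is of order $(\ep/\log\ep)^4$.

There is also a second transition. Let $t_c$ solve $t_cK(t_c)=1$, and let $\rho_c\approx1.433$ be the corresponding value of $\rho$. For $\rho<\rho_c$ the conditioned process is exponentially small only near the ends of the window. For $\rho>\rho_c$ it is exponentially small throughout. The function $J_\infty$ is not $C^3$ at $\rho_c$.

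\subsection{Background}
Exponential concentration of $N_F(T)$ was first proved by Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ}. Priya \cite{Pr} found the order of the log-probability of strong overcrowding. Feldheim, Feldheim, Jaye, Nazarov and Nitzan \cite{FFJNN} treated persistence under a spectral gap, and their lower bound also works with Taylor coefficients. Counting the zeros of a function with a spectral gap by winding and modulation goes back at least to Eremenko and Novikov \cite{EN}.

The closest precedent for Theorem~\ref{thm:ldp} is the LDP for zeros of Gaussian polynomials, due to Zeitouni and Zelditch \cite{ZZ} and extended to real coefficients by Butez \cite{Bu}. Condition \eqref{eq:reg} appears there too. The relation between volumes of weighted balls, Fekete points and energy is classical, and was developed in great generality by Berman and Boucksom \cite{BB}. Forbidden regions were discovered by Ghosh and Nishry \cite{GN} for the Gaussian entire function; see also \cite{NW}. For the $\mathrm{Sine}_\beta$ process, Holcomb and Valk\'o \cite{HV} obtained a different rate function, also in terms of elliptic integrals. In our problem the constraint $u\le u_0$ and the linear term in $\cE$ have no counterpart in the log-gas, and they produce the second transition.

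\subsection{Future work}
We do not treat overcrowding for spectra with gaps, or the endpoint $\eta=0$ of Theorem~\ref{thm:under}. With several bands, cancellation between the bands is an additional mechanism that $I$ does not describe.

\begin{Problem}
Find the exponents when $\mu$ is regular on a finite union of intervals.
\end{Problem}
\begin{Problem}
Describe the conditioned zeros at the scale of their spacing.
\end{Problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Theory of subharmonic functions}
Let $D_R=\{|z|\le R\}$. Throughout, $Q$ is a closed disc or a real segment centered at $0$, and $w$ is a continuous function on $Q$. When $q=1$ we require $w(\bar z)=w(z)$. The abbreviation q.e.\ means outside a polar set. We use the following standard facts \cite[Ch.~3]{Ho}.

A sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $\cU_2$. If $u_j\to u$, then $\nu_{u_j}\to\nu_u$ vaguely, $\nabla u_j\to\nabla u$ in $L^1_{\rm loc}$, $\limsup u_j=u$ q.e., and $\limsup\max_Q(u_j-w)\le\max_Q(u-w)$. Since $Q$ is not thin at any of its points, $u\le w$ q.e.\ on $Q$ implies $u\le w$ on $Q$. Together these facts show that
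\begin{equation}\label{eq:cont}
u\mapsto\max_Q(u-w)\quad\text{is continuous on }\cU_2 .
\end{equation}

\begin{Th}[{\cite[Thms.~I.1.3 and III.1.3]{ST}}]\label{th:fekete}
Let $S\subset\C$ be compact and non-polar, and let $\omega:S\to(0,\infty)$ be upper semicontinuous. A unique probability measure $\sigma$ on $S$ maximizes $\iint\log(|\zeta-\zeta'|\omega(\zeta)\omega(\zeta'))\,d\sigma d\sigma$, and it has finite energy. For some constant, $\int\log|\zeta-\zeta'|\,d\sigma(\zeta')+\log\omega(\zeta)$ is at most that constant q.e.\ on $S$, and at least that constant on the support of $\sigma$. Moreover,
\[
\tbinom n2^{-1}\max_{\zeta\in S^n}\sum_{i<j}\log\big(|\zeta_i-\zeta_j|\omega(\zeta_i)\omega(\zeta_j)\big)
\]
converges to the maximal value, and the empirical measures of the maximizing (Fekete) points converge to $\sigma$.
\end{Th}

Let $\cD$ be the space of $h\in H^1_{\rm loc}(\C)$ with $\nabla h\in L^2(\C)$ and with trace in $L^1(\R)$. For subharmonic $u$ with $u_0-u\in\cD$, and for $h\in\cD$, put
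\[
\langle u,h\rangle=\frac1{2\pi}\int_\C\nabla(u_0-u)\cdot\nabla h+\frac1\pi\int_\R h .
\]
If $I(u)$ and $I(\tilde u)$ are finite, expanding the square gives
\begin{equation}\label{eq:expand}
I(\tilde u)=I(u)+\tfrac1{4\pi}\|\nabla(u-\tilde u)\|_2^2+\langle u,u-\tilde u\rangle .
\end{equation}
For $r\ge2$, let $\chi_r$ equal $1$ on $D_r$, vanish outside $D_{r^2}$, and be affine in $\log|z|$ in between. Then $\|\nabla\chi_r\|_2\to0$ as $r\to\infty$.

\begin{Lemma}\label{lem:energy}
\leavevmode
\begin{enumerate}
\item If $0\le h\in\cD$, then $\langle u,h\rangle\ge0$. If $h$ is also continuous, then $\langle u,h\rangle=\int h\,d\nu_u$.
\item If $I(u)<\infty$, $u\le w$ on $Q$ and $\delta>0$, there is $0\le\varphi\in C_c^\infty(\C)$ with $\varphi\ge u_0-w$ on $Q$ and $\cE(\varphi)\le I(u)+\delta$.
\item Let $u_j\le u_0$ be subharmonic, and let $e_j$ be $\cE(u_0-u_j)$ with both integrals restricted to $D_{R_j}$, where $R_j\to\infty$. If $e_j$ is bounded, then $(u_j)$ is relatively compact, and along any convergent subsequence $I(\lim u_j)\le\liminf e_j$. In particular $I$ is a good rate function.
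\item If $\tilde u\le u\le u_0$, $\tilde u\ne u$ and $I(\tilde u)<\infty$, then $I(u)<I(\tilde u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $h\in C_c^\infty$, the identity $\langle u,h\rangle=\int h\,d\nu_u$ follows by integrating by parts. For $0\le h\in\cD$, mollify $\chi_r\min(h,k)$. Let the mollification radius tend to $0$, then $r\to\infty$, then $k\to\infty$. The gradients converge in $L^2$ and the traces in $L^1$. With monotone convergence this proves (1).

Apply the same approximation to the lower semicontinuous function $h=u_0-u$. For any $\delta'>0$, the approximants are eventually at least $u_0-w-\delta'$ on $Q$. Adding $\delta'$ times a fixed bump function proves (2).

In (3), the integrals $\int_{-1}^1u_j\,dx$ are bounded below, which gives relative compactness. The functions $u_0-u_j$ are then bounded in $H^1_{\rm loc}$. Along a convergent subsequence their gradients converge weakly and their traces converge in $L^2_{\rm loc}(\R)$. The inequality follows.

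For (4), by \eqref{eq:expand} and (1) it suffices to show that $I(u)<\infty$. Let $u_k=\max(u,u_0-k)$, $v_k=u_0-u_k$, $\tilde v=u_0-\tilde u$ and $\tilde v_k=\min(\tilde v,k)\ge v_k$. Being locally bounded and subharmonic, $u_k$ lies in $H^1_{\rm loc}$. Testing $\Delta u_k\ge0$ against $\chi_r^2(\tilde v_k-v_k)\ge0$ gives
\[
\|\chi_r\nabla v_k\|_2^2\le\|\chi_r\nabla v_k\|_2\big(\|\nabla\tilde v\|_2+2k\|\nabla\chi_r\|_2\big)+2\int_\R\tilde v .
\]
Letting $r\to\infty$ shows that $I(u_k)<\infty$. Then $I(u_k)\le I(\tilde u)$ by \eqref{eq:expand} and (1), and $I(u)\le I(\tilde u)$ by (3).
\end{proof}

\subsection{Tools from the theory of SGPs}
Let $X$ be any centered SGP whose spectral measure is a probability measure on $[-1,1]$. Its derivatives have variance at most $1$. Hence, for large $T$, the event
\[
\Omega_T=\{|X^{(k)}(j)|\le T^2+k+|j|\ \text{ for all }j\in\mathbb Z,\ k\ge0\}
\]
has probability at least $1-e^{-T^4/3}$. Expanding $X$ around the integer nearest to $z$, we get
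\begin{equation}\label{eq:growth}
|X(z)|\le(T^2+2|z|+1)e^{|y|+1}\quad\text{for all }z\in\C,\text{ on }\Omega_T .
\end{equation}

For $L,T\in\N$ put $d=LT$ and $n=2d+1$. The \emph{periodic model} is
\[
G(z)=n^{-1/2}\sum_{|k|\le d}\xi_ke^{ikz/d},\qquad G_T(z)=G(Tz).
\]
The $\xi_k$ are independent standard complex Gaussians if $q=2$. If $q=1$ we instead impose $\xi_{-k}=\bar\xi_k$ and take $\xi_0$ standard real. Thus $G$ is an SGP whose spectral measure is uniform on the points $k/d$. The Coppersmith--Rivlin inequality \cite{CR} states that, for an absolute constant $C_1$,
\begin{equation}\label{eq:CR}
\max_{[-1,1]}|P|\le C_1e^{C_1m^2/d}\max_{|k|\le d}|P(k/d)|\quad\text{whenever }\deg P\le m\le d .
\end{equation}

\begin{Lemma}\label{lem:compare}
Given $R,M\ge1$, there is $C$ with the following property. For every $\ep\in(0,1)$, all $L\ge L_0(\ep)$, all $T\ge T_0(\ep,L)$ and every Borel set $\cA\subset C(D_R)$,
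\[
\P(Z_T\in\cA)\le e^{C\ep T^2}\,\P(e^{\ep T}G_T\in\cA^+)+e^{-T^3},
\]
where $\cA^+$ is the closed $e^{-MT}$-neighbourhood of $\cA$ in the supremum norm. The same holds with $Z$ and $G$ exchanged.
\end{Lemma}

\begin{proof}
Let $m=\lceil(e^2R+M+3)T\rceil$. On $\Omega_T$, each of $Z_T$ and $G_T$ differs on $D_R$ from its Taylor polynomial of degree $m-1$ by at most
\[
\sum_{k\ge m}(T^2+k)\frac{(RT)^k}{k!}\le\sum_{k\ge m}(T^2+k)e^{-k}\le e^{-(M+2)T}.
\]
Let $\Sigma_Z,\Sigma_G$ be the covariance matrices of $(Z^{(k)}(0))_{k<m}$ and $(G^{(k)}(0))_{k<m}$. The variance of a combination $\sum c_kZ^{(k)}(0)$ is the squared $L^2$ norm of $P(\lambda)=\sum c_k(i\lambda)^k$ with respect to the spectral measure, and likewise for $G$. By \eqref{eq:reg} and \eqref{eq:CR}, for large $L$ and $T$ both norms lie between $e^{-\ep T}\max_{[-1,1]}|P|$ and $\max_{[-1,1]}|P|$. Hence $e^{-2\ep T}\Sigma_G\le\Sigma_Z\le e^{2\ep T}\Sigma_G$.

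It follows that the density of either vector is at most $e^{2q\ep Tm}$ times the density of $e^{\ep T}$ times the other. Combining this with the bounds on the remainders and on $\P(\Omega_T^c)$ proves the lemma.
\end{proof}

\section{The large deviation principle}\label{sec:ldp}

Put $\cI(Q,w)=\inf\{I(u):u\in\cU_q,\ u\le w\text{ on }Q\}$. We deduce Theorem~\ref{thm:ldp} from the following estimate, which is proved in Section~\ref{sec:ball}.

\begin{Prop}\label{prop:ball}
For every disc $D=D_R$, along integer $T$,
\[
\lim_{T\to\infty}T^{-2}\log\P(u_T\le w\text{ on }D)=-q\,\cI(D,w).
\]
\end{Prop}

\subsection{Proof of Theorem~\ref{thm:ldp}}
We have $u_T(z)=\sigma^{-1}u_{\lceil T\rceil}(\sigma z)$, where $\sigma=T/\lceil T\rceil\to1$, and this operation is jointly continuous in $(\sigma,u)$. By the contraction principle we may assume $T\in\N$. We use twice that, for a good rate function, the infima over a decreasing sequence of closed sets converge to the infimum over their intersection \cite[\S4.1]{DZ}.

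\smallskip\noindent\textbf{Step 1: Exponential tightness.}
The set $\{u:u\le2|z|+1,\ \max_{D_1}u\ge-k\}$ is compact. By \eqref{eq:growth} and Proposition~\ref{prop:ball}, $u_T$ lies outside it with probability at most $\exp(-(\frac{2k}\pi+o(1))T^2)$.

\smallskip\noindent\textbf{Step 2: Upper bound.}
By Step 1 it suffices to bound the probabilities of small neighbourhoods of each $u\in\cU_q$. If $u\not\le u_0$, then by \eqref{eq:cont} and \eqref{eq:growth} some neighbourhood of $u$ has probability at most $e^{-T^4/3}$ for large $T$.

If $u\le u_0$, radial mollification gives continuous functions $w_k>u$ decreasing to $u$. By \eqref{eq:cont}, the sets $\mathcal C_k=\{\tilde u:\tilde u\le w_k\text{ on }D_k\}$ are closed neighbourhoods of $u$. They decrease to $\{\tilde u\le u\}$. By Lemma~\ref{lem:energy}(4), $\cI(D_k,w_k)\to I(u)$, and Proposition~\ref{prop:ball} gives the required bound.

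\smallskip\noindent\textbf{Step 3: Lower bound.}
Let $I(u)<\infty$, and let $O\ni u$ be open. By Lemma~\ref{lem:energy}(3) and (4), the infimum of $I$ over $\{\tilde u\le u\}\setminus O$ exceeds $I(u)$. So the same holds over $\mathcal C_k\setminus O$ for some $k$. Proposition~\ref{prop:ball} gives $\P(u_T\in\mathcal C_k)\ge e^{-(qI(u)+o(1))T^2}$. By Step 2, the part $\mathcal C_k\setminus O$ makes a negligible contribution to this. \qed

\subsection{Proof of Proposition~\ref{prop:ball}}\label{sec:ball}
Fix $Q$, $w$ and a large $L$. View $G_T$ as a function on the cylinder $\C/2\pi L\mathbb Z$, and let $\Gamma$ be the real circle of this cylinder. The function $G_T$ lies in a space $V_q$ of trigonometric polynomials of real dimension $qn$, with Euclidean norm $|\xi|$. Here $\max_\Gamma|G_T|\le|\xi|$, and $|\xi|^2$ is $n$ times the mean of $|G_T|^2$ on $\Gamma$. Therefore
\begin{equation}\label{eq:density}
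\text{the density of $G_T$ is at most $1$, and at least $e^{-O(n)}$ on }\{f:\max_\Gamma|f|\le2\}.
\end{equation}

On $S=Q\cup\Gamma$, let $W$ equal $w$ on $Q\setminus\Gamma$, $\min(w,0)$ on $Q\cap\Gamma$, and $0$ on $\Gamma\setminus Q$. This function is bounded and lower semicontinuous. Put $g(z)=\log|2\sin\frac z{2L}|$ and
\[
\cB=\{f\in V_q:|f|\le e^{TW}\text{ on }S\},\qquad
\Pi_T=\max_{z\in S^n}\exp\Big(\sum_{i<j}g(z_i-z_j)-T\sum_jW(z_j)\Big).
\]
Apply Theorem~\ref{th:fekete} with $\zeta=e^{iz/L}$ and $\omega=|\zeta|^{-1/2}e^{-W/2L}$. It gives a measure $\nu^L$ of mass $2L$ on $S$, and a function $u^L=g*\nu^L+\gamma_L$ with $\gamma_L$ constant, such that $u^L\le W$ q.e.\ on $S$ and $u^L=W$ $\nu^L$-almost everywhere. The Fekete points $z_j$ satisfy $T^{-1}\sum\delta_{z_j}\to\nu^L$, and
\[
T^{-2}\log\Pi_T\to e_L:=\frac12\iint g(z-z')\,d\nu^Ld\nu^L-\int W\,d\nu^L .
\]
When $q=1$, uniqueness shows that $u^L\in\cU_1$.

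\begin{Lemma}\label{lem:periodic}
\leavevmode
\begin{enumerate}
\item $\log\vol\cB=-(qe_L+o(1))T^2$ as $T\to\infty$.
\item As $L\to\infty$, $e_L\to\cI(Q,w)<\infty$. The sequence $u^L$ is relatively compact, and its limit points attain $\cI(Q,w)$.
\item $\cI(Q,w-\delta)\to\cI(Q,w)$ as $\delta\downarrow0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Vandermonde's formula, the evaluation map $f\mapsto(f(z_j))_j$ from $V_2$ to $\C^n$ has determinant of modulus $n^{-n/2}\exp\sum_{i<j}g(z_i-z_j)$. By maximality of the Fekete points, the Lagrange basis satisfies
\begin{equation}\label{eq:lagrange}
|f_j(z)|\le e^{T(W(z)-W(z_j))},\qquad z\in S .
\end{equation}
For $q=2$, the polydisc $\{|f(z_j)|\le e^{TW(z_j)}\text{ for all }j\}$ therefore lies between $\cB$ and $n\cB$. Its volume is $\Pi_T^{-2}e^{O(n\log n)}$. For $q=1$, the set $\cB+i\cB$ lies between the corresponding complex ball and twice that ball, as one sees by writing $f$ in terms of $f(z)\pm\overline{f(\bar z)}$. This proves (1).

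Let $\nu^0=dx/\pi$ on $\Gamma$, so that $g*\nu^0=u_0$. Put $v^L=u_0-u^L$. The function $u^L-u_0$ is subharmonic and bounded above on each half-cylinder, and is nonpositive on $\Gamma$. Hence $v^L\ge0$. Also $u^L\le w$ on $Q$.

The charge $\nu^L-\nu^0$ is neutral and has finite energy. Its potential is $v^L$, up to a constant. With Dirichlet integrals taken over the cylinder, its energy is therefore
\[
\int v^L\,d(\nu^L-\nu^0)=\tfrac1{2\pi}\|\nabla v^L\|_2^2 .
\]
Expanding this energy gives
\begin{equation}\label{eq:eL}
e_L=-\tfrac1{4\pi}\|\nabla v^L\|_2^2+\int(u_0-W)\,d\nu^L=\tfrac1{4\pi}\|\nabla v^L\|_2^2+\int v^L\,d\nu^0 .
\end{equation}
Thus $e_L$ is $\cE(v^L)$ computed over one period.

Now let $0\le\varphi\in C_c^\infty(\C)$ satisfy $\varphi\ge u_0-w$ on $Q$. For large $L$ we have $\varphi\ge u_0-W$ on $S$, and the first equality in \eqref{eq:eL} gives
\begin{equation}\label{eq:test}
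e_L\le-\tfrac1{4\pi}\|\nabla v^L\|_2^2+\tfrac1{2\pi}\int\nabla v^L\cdot\nabla\varphi+\int\varphi\,d\nu^0\le\cE(\varphi).
\end{equation}
So $e_L$ is bounded, and $\limsup e_L\le\cI(Q,w)$ by Lemma~\ref{lem:energy}(2). Lemma~\ref{lem:energy}(3) and \eqref{eq:cont} give the rest of (2). For (3), apply \eqref{eq:test} with the weight $w-\delta$ and the test function $\varphi+\delta\varphi_0$, where $\varphi_0$ is a fixed bump function equal to $1$ on $Q$.
\end{proof}

Take $Q=D$ and $\cA=\{f:|f|\le e^{Tw}\text{ on }D\}$. We have
\[
\P(G_T\in\cB)\le\P(G_T\in\cA)\le\P(G_T\in T^3\cB)+\P(|\xi|>T^3),
\]
and the last term is at most $e^{-T^4}$. By \eqref{eq:density} and Lemma~\ref{lem:periodic}(1), $T^{-2}\log\P(G_T\in\cA)\to-qe_L$.

Choose $M\ge1+\max_D|w|$. For large $T$, $e^{\ep T}f\in\cA^+$ implies $f\in\cA$. By Lemma~\ref{lem:compare}, all limit points of $T^{-2}\log\P(Z_T\in\cA)$ then lie within $C\ep$ of $-qe_L$. Let $L\to\infty$ and then $\ep\to0$. \qed

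\section{The extremal profiles}\label{sec:profiles}

We first record the boundary values on $\R$ of the functions defined in the introduction. By symmetry it suffices to consider $x>0$. On $(0,\infty)$ the function $\Theta$ is decreasing, $\Theta<c$ and $\Theta(1)=\beta$. By concavity of $\arctan$, $\Theta(r)\ge\beta/r$ for $r\ge1$.

\begin{itemize}
\item For $x<a$ we have $0<r_a<r_s$. For $a<x<b$ we have $r_a=-i|r_a|$.
\item For $x<s$ we have $0<r_s<1$. So $\kappa$ is real, and $0<\Re(r_a+\kappa)<c$.
\item For $s<x<b$ we have $r_s=-i\sigma$, where $\sigma$ increases from $0$ to $\infty$ and equals $\tan\alpha$ at $x=1$. Here $\Re\kappa=c$ on $(s,1)$, $\Re\kappa=0$ on $(1,b)$, and
\[
\Im\kappa=\ell(\sigma)+\beta\sigma,\qquad \ell(\sigma)=\frac c\pi\log\Big|\frac{\sigma+\tan\alpha}{\sigma-\tan\alpha}\Big|,
\]
with $\ell(\sigma)=\beta/\sigma$ if $c=\infty$.
\item For $x>b$ we have $r_s>1$ and $r_a=(1+\beta^2(r_s^2-1))^{1/2}>\beta(r_s-1/r_s)$. So $\kappa$ is real and $r_a+\kappa>0$.
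\end{itemize}

At infinity, $r_a-1$ and $\kappa$ are $O(|z|^{-2})$. Their singularities on $\R$ are at worst inverse square roots. Hence $u_0-U$ and $\psi$ are bounded, continuous, harmonic off $\R$, and belong to $\cD$.

Since $\partial_yU=\Re r_a$ and $\partial_yu_*=\Re(r_a+\kappa)$ in $\U$, both $U$ and $u_*$ are subharmonic. We have $\nu_{u_*}=\nu_*$, and $\nu_U$ is carried by $\{x\in\R:|x|<a\text{ or }|x|>b\}$. The density of $\nu_*$ is less than $\frac c\pi$ for $|x|<s$, equals $\frac c\pi$ for $s<|x|<1$, and vanishes for $1<|x|<b$.

On $\R$, the function $\psi$ is even and nonincreasing in $|x|$. It equals $\Lambda:=\psi(0)>0$ on $[-s,s]$, and vanishes for $|x|\ge b$. In particular $\psi\ge0$ on $\C$.

Finally, on $\R$ the function $u_*$ is constant on $[-a,a]$ and vanishes for $|x|\ge b$. On $(a,b)$, use the variable $\vartheta=\frac{b^2-x^2}{b^2-s^2}\in(0,\beta^2)$. Then $\sigma=\sqrt{1/\vartheta-1}$, and the derivative of $u_*$ is
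\[
k(\vartheta)=\mathbf 1_{\vartheta<1}\big(\ell(\sigma)+\beta\sigma\big)-\sqrt{\beta^2/\vartheta-1}.
\]
This function changes sign exactly once:
\begin{equation}\label{eq:sign}
k>0\text{ on }(0,\vartheta_0),\qquad k<0\text{ on }(\vartheta_0,\beta^2),\qquad\text{for some }\vartheta_0\in(0,1].
\end{equation}
Indeed, for $\sigma>\tan\alpha$ we have $\ell(\sigma)\ge\beta/\sigma$, so $k\ge\beta(\sigma+1/\sigma)-\beta\sqrt{1+\sigma^2}>0$. For $0<\sigma<\tan\alpha$, $k$ increases with $\sigma$ from $-\sqrt{\beta^2-1}$ to $\infty$. For $\vartheta>1$ it is negative.

\begin{Prop}\label{prop:cert}
If $(\beta,t)$ is admissible, then $I(u_*)=\frac12\int\psi\,d\nu_*-\frac{b^2-a^2}4$. Moreover, every $u$ with $I(u)<\infty$ satisfies
\begin{equation}\label{eq:cert}
I(u)\ge I(u_*)+\frac1{4\pi}\|\nabla(u-u_*)\|_2^2+\int\psi\,d\nu_u-\int\psi\,d\nu_* .
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:sign}, $u_*$ first decreases and then increases on $[a,b]$. Since $u_*(a)\le0=u_*(b)$, we have $u_*\le0$ on $\R$. The maximum principle gives $v_*:=u_0-u_*\ge0$ on $\C$.

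Admissibility implies that $v_*=0$ almost everywhere with respect to $\nu_U$. So $\langle U,v_*\rangle=0$, by Lemma~\ref{lem:energy}(1). Since $u_*=U-\psi$, writing $v=u_0-u\ge0$ we obtain
\[
\langle u_*,v-v_*\rangle=\langle U,v\rangle+\frac1{2\pi}\int\nabla\psi\cdot\nabla(v-v_*)\ge\langle u,\psi\rangle-\langle u_*,\psi\rangle .
\]
With \eqref{eq:expand} and Lemma~\ref{lem:energy}(1), this proves \eqref{eq:cert}.

In the same way, $\langle u_*,v_*\rangle=\int\psi\,d\nu_*-\frac1\pi\int_\R\psi$. Since $v_*=\psi-U$ on $\R$,
\[
I(u_*)=\frac12\langle u_*,v_*\rangle+\frac1{2\pi}\int_\R v_*=\frac12\int\psi\,d\nu_*-\frac1{2\pi}\int_\R U .
\]
Integration by parts gives $\int_\R U=2\int_a^bx|r_a|\,dx=\frac\pi2(b^2-a^2)$.
\end{proof}

Let $\tilde u_*$ be another admissible profile with the same $c$. Its measure has density at most $\frac c\pi$ on $[-1,1]$, with $\nu_*$ attaining this density wherever $\psi<\Lambda$ in $[-1,1]$. Hence $\int\psi\,d\tilde\nu_*-\int\psi\,d\nu_*\ge\frac{2\Lambda}\pi(\tilde\rho-\rho)$, and
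\begin{equation}\label{eq:convex}
I(\tilde u_*)\ge I(u_*)+\frac{2\Lambda}\pi(\tilde\rho-\rho)+\frac1{4\pi}\|\nabla(\tilde u_*-u_*)\|_2^2 .
\end{equation}
Exchanging the two profiles shows that $\rho$ determines $u_*$. Once we know that every $\rho\in(1,c)$ occurs, \eqref{eq:convex} shows that $J_c(\rho)=I(u_*)>0$ is strictly increasing and convex, and hence continuous.

\begin{Prop}
If $c<\infty$, every $\rho\in(1,c)$ arises from an admissible pair.
\end{Prop}

\begin{proof}
Changing variables from $x$ to $\vartheta$ gives
\[
-u_*(0)=\frac{bt^2}2\Psi(\beta,t),\qquad\Psi(\beta,t)=\int_0^{\beta^2}\frac{k(\vartheta)\,d\vartheta}{\sqrt{1-t^2\vartheta}} .
\]
The function $k$ does not depend on $t$, and $\Psi$ is jointly continuous. By \eqref{eq:sign}, $\sqrt{1-t^2\vartheta_0}\,\Psi(\beta,t)$ is strictly decreasing in $t$. Elementary integration gives
\[
\Psi(\beta,0)=\frac c2\sin\frac{\pi\beta}c-\frac\pi2\beta(\beta-1).
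\]
This is concave on $[1,c]$, positive at $1$ and negative at $c$. Let $\beta_0$ be its zero.

For $1<\beta<\beta_0$, let $t(\beta)$ be the zero of $\Psi(\beta,\cdot)$ in $(0,\frac1\beta]$, or $\frac1\beta$ if there is none. Then $(\beta,t(\beta))$ is admissible and depends continuously on $\beta$.

As $\beta\uparrow\beta_0$ we have $t(\beta)\to0$, so $a,s,b\to1$. The density of $\nu_*$ tends boundedly to $\frac1\pi$ on $(-1,1)$, and $\rho\to1$. At $\beta=1$ we have $k=\ell>0$. Hence, as $\beta\downarrow1$, we have $t(\beta)\to1$, $s\to0$ and $\rho\to c$. The intermediate value theorem completes the proof.
\end{proof}

\begin{Prop}\label{prop:elliptic}
If $c=\infty$, the admissible pairs are given by \eqref{eq:p} with $p=\beta t$. The formulas \eqref{eq:J} hold, $t\mapsto\rho$ is an increasing bijection onto $(1,\infty)$, and $\max_{[-1,1]}u_*=-(tK(t)-1)_+/t'$. Furthermore,
\[
J_\infty(\rho)\sim\frac{2(\rho-1)^2}{4\log2-1}\quad\text{as }\rho\downarrow1,
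\]
and $J_\infty$ is not $C^3$ at $\rho_c$.
\end{Prop}

\begin{proof}
Here $b=1/t'$, $a=bp'$, and $|\kappa(x)|=b^2pt\,|(x^2-1)(x^2-b^2)|^{-1/2}$ on $\R$. The standard substitutions give
\begin{align*}
\Lambda&=\int_1^b|\kappa|=bptK(t),&U(0)&=\int_a^b|r_a|=bp\,\Xi(p),\\
\int_0^1\kappa&=bptK(t'),&\int_0^ar_a&=b\big(E(p')-p^2K(p')\big).
\end{align*}
The function $\Xi(p)=p\int_0^{\pi/2}\cos^2\theta\,(1-p^2\sin^2\theta)^{-1/2}d\theta$ increases from $0$ to $1$, and $\Xi(p)<pK(p)$. So admissibility is equivalent to \eqref{eq:p}, which has a unique solution $p\in(t,1]$. Since $\int\psi\,d\nu_*=2\Lambda\rho/\pi$, the formulas \eqref{eq:J} follow. The maximum of $u_*$ on $[-1,1]$ is $u_*(0)=U(0)-\Lambda$.

As $t\to0$, equation \eqref{eq:p} gives $p=2t+O(t^3)$. Use the expansions
\[
K(p')=\log\tfrac4p+O(p^2\log\tfrac1p),\qquad E(p')=1+\tfrac{p^2}2\big(\log\tfrac4p-\tfrac12\big)+O(p^4\log\tfrac1p).
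\]
They give $\rho-1\sim(2\log2-\frac12)t^2$, while $\Lambda\sim\pi t^2$ and $J_\infty\to0$. As $t\to1$ we have $\rho\to\infty$. The continuous map $t\mapsto\rho$ is injective, because $\rho$ determines $u_*$ and hence $b$. It is therefore an increasing bijection. By \eqref{eq:convex}, $J_\infty'=2\Lambda/\pi$, and the asymptotic formula follows.

For $t\ge t_c$ we have $\rho=\rho_1(t):=tK(t')/t'$ and $\Lambda=\Lambda_1(t):=tK(t)/t'$. Both functions are analytic on $(0,1)$, with positive derivatives. As $t\uparrow t_c$, equation \eqref{eq:p} gives $p'^2\log\frac1{p'}\asymp t_c-t$, and
\[
\rho=\rho_1(t)+\frac{\pi-2tK(t')}{4t'}\,p'^2+O(p'^4),\qquad\Lambda=\Lambda_1(t)\Big(1-\frac{p'^2}2+O(p'^4)\Big).
\]
Note that $2tK(t')<\pi$. Thus $\Lambda_1(\rho_1^{-1}(\rho))-\Lambda$ vanishes for $\rho\ge\rho_c$, and has order $(\rho_c-\rho)/|\log(\rho_c-\rho)|$ as $\rho\uparrow\rho_c$. So $J_\infty'$ is not $C^2$ at $\rho_c$.
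\end{proof}

\section{Lower bounds}\label{sec:lower}

We now rescale time, and from here on write $T$ for the quantity $H$ of Theorem~\ref{thm:shape}. In Theorem~\ref{thm:over} the process becomes $F=Z$, with $q=1$ and $c=\infty$. In Theorem~\ref{thm:under} it becomes $F(x)=\sqrt2\Re(e^{icx}Z(x))$, with $q=2$. Here the spectral measure of $Z$ is $2\mu|_{[B,A]}$, moved affinely onto $[-1,1]$.

Let $N(Y)$ be the number of zeros of $F(T\,\cdot)$ in $Y$, and let $N=N([-1,1])$. Fix $\rho\in(1,c)$ and its profile $u_*$. The two theorems state that
\begin{equation}\label{eq:goal}
T^{-2}\log\P\big(N\ge\tfrac{2\rho}\pi T\big)\to-J_\infty(\rho),\qquad T^{-2}\log\P\big(N\le\tfrac{2(c-\rho)}\pi T\big)\to-2J_c(\rho),
\end{equation}
respectively.

For the lower bounds we may take $T\in\N$ and allow an arbitrarily small error in $N/T$. Indeed, we can then apply the result to a slightly larger $\rho$, and use the continuity of $J_c$ and the monotonicity of the count in $T$.

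Apply Section~\ref{sec:ball} with $Q=[-b,b]$ and $w=u_*$, so that $S=\Gamma$. If $u\le u_0$ and $u\le u_*$ on $Q$, then $u\le u_*$ on $\R$, and hence on $\C$ by the maximum principle. By Lemma~\ref{lem:energy}(4), $u_*$ is the only minimizer. Lemma~\ref{lem:periodic} gives
\begin{equation}\label{eq:limitL}
e_L\to J_c(\rho),\qquad u^L\to u_*,\qquad\text{as }L\to\infty .
\end{equation}
Denote the Fekete points by $-\pi L\le x_1<\dots<x_n<\pi L$.

\subsection{Overcrowding}
Consider the box
\[
\big\{f\in V_1:\ \tfrac12\le(-1)^j\,n\,e^{-TW(x_j)}f(x_j)\le1\text{ for all }j\big\}.
\]
By \eqref{eq:lagrange} it lies in $\cB$, and its volume is $\Pi_T^{-1}e^{O(n\log n)}$. By \eqref{eq:density}, $G_T$ belongs to it with probability at least $e^{-(e_L+o(1))T^2}$.

Let $\cA$ be the set of $f\in C(D_1)$ such that $(-1)^j\Re f(x_j)\ge e^{TW(x_j)}/2n$ for all $x_j\in(-1,1)$. Apply Lemma~\ref{lem:compare} with $M=1+\max_\R|u_*|$. With probability at least $e^{-(e_L+C\ep+o(1))T^2}$, the function $Z_T$ alternates in sign at these points. Their number is at least $(\nu^L((-1,1))-o(1))T$. By \eqref{eq:limitL}, $\liminf_L\nu^L((-1,1))\ge\frac{2\rho}\pi$. Letting $L\to\infty$ and then $\ep\to0$ completes the proof. \qed

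\subsection{Undercrowding}
Fix a small $\delta>0$, and define $f_T\in V_2$ by
\[
f_T(z)=e^{T(\gamma_L-2\delta)}\prod_{j=1}^{2d}2\sin\frac{z+i\delta-x_j}{2L}.
\]
Then $\frac1T\log|f_T(z)|\to u^L(z+i\delta)-2\delta$ locally uniformly on $\{y>-\delta\}$. Since $u^L\le u_0$, we have $|f_T|\le1$ on $\Gamma$ for large $T$.

Put
\[
w_\delta=u_*-5\delta-\max_{D_2}|u_*-u_*(\cdot+i\delta)|,\qquad D'=D_2\cap\{|y|\le\delta/2\}.
\]
By \eqref{eq:limitL}, the harmonic functions $u^L(\cdot+i\delta)$ converge to $u_*(\cdot+i\delta)$ uniformly on $D'$. Hence $|f_T|\ge e^{T(w_\delta+\delta)}$ on $D'$, when $L$ and then $T$ are large.

Let $\cB_\delta$ be the ball of Section~\ref{sec:ball} for the pair $(D_2,w_\delta)$. By \eqref{eq:density}, $\P(G_T\in f_T+\cB_\delta)\ge e^{-O(n)}\vol\cB_\delta$. Apply Lemma~\ref{lem:periodic}, and then Lemma~\ref{lem:compare} with $M=1+\max_{D_2}|u_*|$. We obtain
\begin{equation}\label{eq:plant}
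\P\big(|e^{\ep T}Z_T-f_T|\le2e^{Tw_\delta}\text{ on }D_2\big)\ge\exp\big(-(2J_c(\rho)+o(1))T^2\big),
\end{equation}
where $o(1)$ vanishes in the iterated limit $T\to\infty$, $L\to\infty$, $\ep\to0$, $\delta\to0$.

On the event in \eqref{eq:plant}, $e^{\ep T}Z_T/f_T\to1$ uniformly on $D'$. Let $\theta_T(x)$ be a continuous argument of $e^{icTx}Z_T(x)$. The zeros of $F(T\,\cdot)$ are the points where $\theta_T\in\frac\pi2+\pi\mathbb Z$. The function
\[
\frac{\theta_T'(z)}T=c+\frac1{2iT}\Big(\frac{Z_T'}{Z_T}(z)-\overline{\frac{Z_T'}{Z_T}(\bar z)}\Big)
\]
is holomorphic near $[-1,1]$. Uniformly on the event, it converges there to the analytic continuation of $c-\partial_yu^L(x+i\delta)$. This limit is not identically zero, since its mean over $\Gamma$ is $c-1$. By Hurwitz's theorem, $\theta_T$ has a bounded number of intervals of monotonicity in $[-1,1]$. Therefore
\[
\frac NT\le\frac1\pi\int_{-1}^1|c-\partial_yu^L(x+i\delta)|\,dx+o(1).
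\]
As $L\to\infty$ and then $\delta\to0$, the right-hand side tends to
\[
\frac1\pi\int_{-1}^1|c-\Re(r_a+\kappa)|\,dx=\frac{2(c-\rho)}\pi .\qed
\]

\section{Upper bound on overcrowding probabilities}\label{sec:over}

On the overcrowding event, $u_T$ belongs to the closed set $\{u:\nu_u([-1,1])\ge\frac{2\rho}\pi\}$. We have $\psi\ge0$ everywhere and $\psi=\Lambda$ on $[-1,1]$. So every $u$ in this set satisfies
\[
\int\psi\,d\nu_u\ge\frac{2\Lambda\rho}\pi=\int\psi\,d\nu_* .
\]
By \eqref{eq:cert}, $u_*$ is the unique minimizer of $I$ on the set. Theorem~\ref{thm:ldp} gives the upper bound in \eqref{eq:goal}, which proves Theorem~\ref{thm:over}.

If we remove an open neighbourhood of $u_*$ from the set, the infimum of $I$ strictly increases. Comparing with the lower bound, we see that $u_T\to u_*$ in conditional probability. Hence $\nu_{u_T}\to\nu_*$. The measure of the real zeros in $[-1,1]$ is dominated by $\nu_{u_T}$ and has mass at least $\nu_*([-1,1])$, so it converges to $\nu_*|_{[-1,1]}$. The limit of the maximum follows from \eqref{eq:cont} and Proposition~\ref{prop:elliptic}. This proves Theorem~\ref{thm:shape}(1). \qed

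\section{Upper bound on undercrowding probabilities}\label{sec:under}

\noindent\textbf{Step 1: Bounding the number of zeros by winding.}
The complex process $Z$ almost surely has no real zeros, by Bulinskaya's lemma \cite[Prop.~6.11]{AW}. So $\theta_T$ is well defined, and the Cauchy--Riemann equations give $\theta_T'=T(c-\partial_yu_T)$ on $\R$.

Let $Y\subset[-1,1]$ be an interval. Let $\varphi:\R\to[0,1]$ be smooth and supported in $Y$, with superlevel sets that are intervals. Over each of these intervals, $\theta_T$ increases by at most $\pi(N(Y)+1)$. Integrating over the levels gives $\int\varphi\,\theta_T'\le\pi(N(Y)+1)$.

Let $\Phi\ge0$ be the bounded harmonic extension of $\varphi$ to both half-planes. Since $\Delta u_T\ge0$, Green's formula in $\U$ gives
\[
\int_\R\varphi\,(\partial_yu_T-1)\,dx\le\int_\U\nabla(u_0-u_T)\cdot\nabla(\chi_r\Phi).
\]
Consequently,
\begin{equation}\label{eq:wind}
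\frac{N(Y)+1}T\ge\cW_{\varphi,r}(u_T),\qquad\cW_{\varphi,r}(u):=\frac{c-1}\pi\int_\R\varphi-\frac1\pi\int_\U\nabla(u_0-u)\cdot\nabla(\chi_r\Phi).
\end{equation}
The function $\chi_r\Phi$ is Lipschitz and compactly supported, so $\cW_{\varphi,r}$ is continuous on $\cU_2$.

\smallskip\noindent\textbf{Step 2: Removing the cutoff.}
Let $I(u)<\infty$ and $v=u_0-u$. The integrals of $\nabla v\cdot\nabla\Phi$ over the two half-planes are equal, since each is $-\int_\R v\,\partial_y\Phi(x+i0)\,dx$. This identity is Green's formula for smooth compactly supported $v$, and it extends by the approximation used in Lemma~\ref{lem:energy}. Hence
\begin{equation}\label{eq:W}
\lim_{r\to\infty}\cW_{\varphi,r}(u)=\frac c\pi\int_\R\varphi-\langle u,\Phi\rangle=\frac c\pi\int_\R\varphi-\int\Phi\,d\nu_u .
\end{equation}

\smallskip\noindent\textbf{Step 3: Obtaining the probabilistic bound.}
Take $Y=[-1,1]$. For $\delta\ge0$, let $\mathcal K_\delta$ be the closed set of $u$ such that $\cW_{\varphi,r}(u)\le\frac{2(c-\rho)}\pi+\delta$ for all $\varphi$ and $r$. By \eqref{eq:wind}, undercrowding implies $u_T\in\mathcal K_\delta$ as soon as $T\ge1/\delta$.

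Let $u\in\mathcal K_0$ have $I(u)<\infty$. In \eqref{eq:W}, let $\varphi$ increase to $\Lambda^{-1}\psi\mathbf 1_{(-1,1)}$. Then $\Phi\le\psi/\Lambda$ on $\C$, and therefore
\[
\int\psi\,d\nu_u\ge\frac c\pi\int_{-1}^1\psi\,dx-\frac{2\Lambda(c-\rho)}\pi=\int\psi\,d\nu_* .
\]
The equality holds because $\frac c\pi dx-\nu_*$, restricted to $[-1,1]$, has mass $\frac{2(c-\rho)}\pi$ and is carried by $[-s,s]$, where $\psi=\Lambda$. By \eqref{eq:cert}, $I\ge J_c(\rho)$ on $\mathcal K_0$, with strict inequality except at $u_*$.

The sets $\mathcal K_\delta$ decrease to $\mathcal K_0$. So Theorem~\ref{thm:ldp} with $q=2$ gives the upper bound in \eqref{eq:goal}, which proves Theorem~\ref{thm:under}.

Applying the same argument to $\mathcal K_\delta$ with a neighbourhood of $u_*$ removed shows that $u_T\to u_*$ in conditional probability. By \eqref{eq:wind} and \eqref{eq:W}, for every interval $Y\subset[-1,1]$ we then have
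\[
\frac{N(Y)}T\ge\frac c\pi|Y|-\nu_*(Y)-o(1)
\]
in conditional probability. Over any partition of $[-1,1]$ these lower bounds add up to $\frac{2(c-\rho)}\pi$, which bounds $N/T$ from above on the event. So each of them is an asymptotic equality. This proves Theorem~\ref{thm:shape}(2). \qed

\end{document}
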